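\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde{O}}
\newcommand{\stf}{st \diamond F}
\newcommand{\sdo}{\textsc{Sdo}}
\newcommand{\qu}{\textsc{Query}}
\newcommand{\alive}{\textsc{Alive}}

\title{A Simple Approximate Single Source Distance Oracle\\ for Two or More Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph on $n$ vertices with edge weights in $[1,W]$ and a source $s$. Das and Gupta recently showed that distances from $s$ after two edge failures can be approximated within a factor $1+O(\ep)$ by an oracle of size $\tl(n\sqrt n)$ and query time $\tl(1)$, where $\tl$ hides powers of $\log_{1+\ep} nW$. Their proof is a long case analysis of how a replacement path can meet the stored detours.

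We give a short, self-contained proof of their theorem that never considers the relative position of the faults. It reduces the problem to reachability in a graph with five layers, each containing a copy of one forest. The same proof gives size $\tl(n)$ and works for any constant number of faults.
\end{abstract}

\section{Introduction}

When a few links of a network go down, we would like to know the new distances from a fixed source without searching the network again. Formally, we preprocess an undirected weighted graph $G$ with source $s$ so as to answer the following query for a vertex $t$ and a set $F$ of at most $f$ edges.
\begin{center}
$\qu(t,F)$: Report the distance from $s$ to $t$ in $G-F$.
\end{center}
Following \cite{DG26}, we call such a data structure an $\sdo(f)$. It is \emph{$\alpha$-approximate} if every answer lies between the true distance and $\alpha$ times that distance.

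For one fault, near-linear space suffices for a $(1+\ep)$-approximation \cite{BK13,BCHR20}. For several faults, one could either spend quadratic space on an all-pairs oracle \cite{DP09,CCFK17} or accept the approximation factor $2f+1$ of Bil\`o, Gual\`a, Leucci and Proietti \cite{BGLP16}. Das and Gupta \cite{DG26} were the first to combine a factor $1+O(\ep)$ with subquadratic space for two faults. They explain why their method stops at two, and they ask about three faults and about general $f$. Table~\ref{tab:results} compares these results.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
\textbf{Oracle} & \textbf{Space} & \textbf{Query} & \textbf{Approx.} & \textbf{Ref.}\\
\midrule
$\sdo(1)$ & $\tl(n)$ & $\tl(1)$ & $1+\ep$ & \cite{BCHR20}\\
$\sdo(2)$ & $\tl(n^2)$ & $\tl(1)$ & $1$ & \cite{DP09}\\
$\sdo(f)$ & $\tl(n^2)$ & $\tl(1)$ & $1+\ep$ & \cite{CCFK17}\\
$\sdo(f)$ & $\tl(n)$ & $\tl(1)$ & $2f+1$ & \cite{BGLP16}\\
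$\sdo(2)$ & $\tl(n\sqrt n)$ & $\tl(1)$ & $1+O(\ep)$ & \cite{DG26}\\
$\sdo(f)$ & $\tl(n)$ & $\tl(1)$ & $1+O(\ep)$ & Theorem~\ref{thm:general}\\
\bottomrule
\end{tabular}
\caption{Oracles for undirected weighted graphs, with $f$ constant.}
\label{tab:results}
\end{table}

\subsection{Our Result}

We give a simpler proof of the main theorem of \cite{DG26}. Throughout, $0<\ep\le 1$, and $\ep$ may depend on $n$.

\begin{theorem}[Das and Gupta \cite{DG26}]\label{thm:main}
Every undirected graph with edge weights in $[1,W]$ has a $(1+O(\ep))$-approximate $\sdo(2)$ of size $O(n\sqrt n\log_{1+\ep}^4 nW)$ and query time $O(\log_{1+\ep}^c nW)$, for an absolute constant $c$.
\end{theorem}

We obtain $c=12$, where \cite{DG26} has $c=41$. Our argument makes no use of the number of faults being two, so we prove the following statement. Theorem~\ref{thm:main} follows from it in a few lines.

\begin{theorem}\label{thm:general}
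Fix an integer $f\ge1$ and let $k=2f+1$. Every undirected graph with edge weights in $[1,W]$ has a $(1+4k\ep)$-approximate $\sdo(f)$ with
\[
\text{size } O\big(n\,\ep^{-(f+k)}\log^{f+1}n\,\log nW\big)
\quad\text{and query time } O\big(\ep^{-k}\log^{k+1}n\,\log nW\big).
\]
\end{theorem}

This also answers the questions of \cite{DG26} about more faults, for every constant $f$. We use randomness only to choose the oracle. Once chosen, it is deterministic and correct on all queries. As in \cite{DG26}, we do not bound the preprocessing time.

\subsection{Related Work}

The closest work is \cite{DG26}, which adapts the trees of replacement paths of Chechik, Cohen, Fiat and Kaplan \cite{CCFK17}. We use no lemma from either paper, and we need no netpoints, decomposable paths, detours or unique shortest paths. We do keep one idea of \cite{CCFK17}: a path that comes near a fault can be rerouted there at a small additive cost, and this is needed only $O(f)$ times.

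Our other ingredients also have precedents. We use Bartal's random low-diameter decomposition \cite{Bar96}. Low-diameter trees that are broken into pieces by the faults appear in the oracle of Chechik, Langberg, Peleg and Roditty \cite{CLPR12}, and more recently in \cite{HLRS26}. Describing the pieces by intervals of a tree traversal is standard in connectivity oracles \cite{DP20}. Precomputing subgraphs, one of which misses the faults but keeps a given path with few edges, is due to Weimann and Yuster \cite{WY13}. Karthik and Parter \cite{KP21} build such subgraphs by hashing edges. We hash whole trees instead, so that the number of edges on the path does not matter.

Finally, Lemma~\ref{lem:rep} is a form of the theorem of Baswana, Choudhary and Roditty on fault tolerant reachability \cite{BCR18}. Their proof uses farthest minimum cuts, and Lokshtanov, Misra, Saurabh and Zehavi \cite{LMSZ19} derive a weaker bound from important separators. We include a direct proof by an exchange argument, using the exponential potential familiar from low-congestion routing.

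\section{Preliminaries}

The graph $G=(V,E)$ is simple and has $n\ge2$ vertices. The weight of an edge $e$ is $w(e)$. For a path $P$, we write $|P|$ for its weight and $P[a,b]$ for its subpath from $a$ to $b$. The distance between $x$ and $y$ in a graph $H$ is $d_H(x,y)$. We write $\stf$ for an arbitrary fixed shortest path from $s$ to $t$ in $G-F$, and set $|\stf|=\infty$ if there is none.

Space is counted in words, each of which holds an index, a weight or a distance. Hidden constants depend only on $f$, and $k=2f+1$ throughout. For Theorem~\ref{thm:main}, the reader may take $f=2$ and $k=5$.

The next lemma is standard. Its short proof is in Appendix~\ref{app:ldd}.

\begin{lemma}[see \cite{Bar96}]\label{lem:ldd}
For every $\Delta>0$ there is a random spanning forest $T$ of $G$ such that every path in $T$ has weight at most $\Delta$, and each edge $e\in E$ joins two different trees of $T$ with probability at most $4\ln(2n)\,w(e)/\Delta$.
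\end{lemma}

\section{Overview}

Suppose that $R=\stf$ has weight about $D$, and take the forest $T$ of Lemma~\ref{lem:ldd} with $\Delta=\ep D$. Assign each edge to the tree of one of its endpoints. The faults are assigned to at most $f$ trees, and they break these trees into at most $2f$ pieces. Between its first and last visit to a piece, $R$ can be rerouted inside the piece at cost at most $\Delta$. What remains of $R$ consists of $k=2f+1$ subpaths, which we call \emph{legs}.

In expectation, $R$ meets only $O(\ep^{-1}\log n)$ trees. A random colouring with about that many colours is therefore likely to tell the legs from the faults. If we delete every edge that has the colour of a fault, we get one of only $\tl(1)$ possible subgraphs. This subgraph contains the legs and no fault.

We also guess the weight of each leg up to $\Delta$. No weights are left after this guess. We only have to decide whether $t$ can be reached by $k$ permitted jumps, each followed by a move in $T-F$. We solve this reachability problem first.

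\section{Warm-up: Reachability in a Layered Graph}

\begin{definition}[Layered graph]
Let $T$ be a forest on $V$. A \emph{layered graph} $\Gamma$ over $T$ has vertex set $V\times\{0,\dots,k\}$. For each $j\ge1$, it has an undirected copy of $T$ on the layer $V\times\{j\}$, and an arbitrary set of directed \emph{jumps} from layer $j-1$ to layer $j$.

The graph $\Gamma-F$ is obtained by deleting all copies of the edges of $T$ that lie in $F$. Jumps are never deleted. A vertex is \emph{alive} if it is reachable from $(s,0)$ in $\Gamma-F$.
\end{definition}

\begin{lemma}\label{lem:layered}
Every layered graph has a data structure of size $O(n)$ that, given $t$ and a set $F$ of at most $f$ edges, decides in $O(\log^k n)$ time whether $(t,k)$ is alive.
\end{lemma}

There may be $\Omega(n^2)$ jumps, so we cannot store them. Instead, we use the fact that reachability of a set can be tested on a constant number of its members.

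\subsection{Representatives}

\begin{lemma}[cf.\ \cite{BCR18}]\label{lem:rep}
Let $\Gamma$ be a graph whose edges may be directed or undirected. Let $\sigma$ be a vertex, $X$ a set of vertices, and $r\ge1$ an integer. There is a set $X^*\subseteq X$ with $|X^*|\le2^r$ such that, for every set $Z$ of at most $r$ edges, if $\sigma$ reaches a vertex of $X$ in $\Gamma-Z$, then it reaches a vertex of $X^*$ in $\Gamma-Z$.
\end{lemma}

\begin{proof}
If $\sigma$ does not reach $X$ in $\Gamma$, take $X^*=\emptyset$. Otherwise, consider lists of $2^r$ simple paths from $\sigma$ to $X$, with repetitions allowed. The \emph{load} of an edge is the number of paths of the list that use it. Let $M=|E(\Gamma)|+2$, choose a list that minimizes $\Phi=\sum_e M^{\mathrm{load}(e)}$, and let $X^*$ consist of the last vertices of its paths.

Suppose that $\Gamma-Z$ has a simple path $Q$ from $\sigma$ to $X$, but no path from $\sigma$ to $X^*$. Then every path of the list has an edge in $Z$. Group the paths by their last edge in $Z$. There are at most $r$ groups, say of sizes $n_1\le n_2\le\cdots$. If $n_i\le 1+n_1+\dots+n_{i-1}$ held for all $i$, there would be at most $2^r-1$ paths. So for some $i$ we have $n_i\ge a+2$, where $a=n_1+\dots+n_{i-1}$. Call the paths in groups $i,i+1,\dots$ \emph{heavy}. Exactly $a$ paths are not heavy.

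Let $z$ be the last vertex of $Q$ that lies on a heavy path. It exists because $\sigma$ lies on all of them. Let $P$ be a heavy path through $z$, and let $e$ be the last edge of $P$ in $Z$. In $\Gamma-Z$, the vertex $z$ is reachable and the end of $P$ is not, so $e$ comes after $z$ on $P$. Replace the part of $P$ after $z$ by the part of $Q$ after $z$. This gives a simple path from $\sigma$ to $X$ that avoids $e$.

The load of $e$ was at least $a+2$, so its term in $\Phi$ falls by at least $M^{a+1}(M-1)$. An edge whose load rises lies on $Q$ after $z$, so it was on no heavy path and had load at most $a$. Its term rises by at most $M^a(M-1)$. There are fewer than $M$ such edges, so $\Phi$ decreases, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:layered}}

\paragraph{Construction.}
Root the trees of $T$ and number the vertices $0,\dots,n-1$ in preorder, one tree after another. Every subtree is then an interval. For each vertex, store its number, its parent, its root and the interval of its subtree.

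An interval of vertices is \emph{dyadic} if it has the form $[a2^b,(a+1)2^b)$ for integers $a,b\ge0$. There are fewer than $2n$ of these, and any interval can be split into $O(\log n)$ of them in $O(\log n)$ time. For each dyadic interval $I$ and each $1\le j\le k$, let
\[
X(I,j)=\{(x,j-1): \text{there is a jump from $(x,j-1)$ into } I\times\{j\}\}.
\]
Store only the subset $X^*(I,j)$ given by Lemma~\ref{lem:rep} for $\sigma=(s,0)$ and $r=fk$. The total size is $O(k2^{fk}n)=O(n)$.

\paragraph{Query.}
We call $\alive(t,k)$, where $\alive(y,j)$ does the following.
\begin{enumerate}[noitemsep]
\item If $j=0$, return true if $y=s$ and false otherwise.
\item Split the component $K$ of $y$ in $T-F$ into $O(\log n)$ dyadic intervals.
\item Return true if and only if $\alive(x,j-1)$ is true for some interval $I$ of the split and some $(x,j-1)\in X^*(I,j)$.
\end{enumerate}

\paragraph{Running time.}
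The top vertex of $K$ is the deepest ancestor of $y$, possibly $y$ itself, that is a root or the lower end of a faulty edge of $T$. The set $K$ is the subtree of this vertex minus at most $f$ subtrees that hang from faulty edges. So $K$ is a union of at most $f+1$ intervals, which we find in $O(1)$ time. Each call thus does $O(\log n)$ work and makes $O(\log n)$ recursive calls. The depth is $k$, so the total time is $O(\log^k n)$.

\paragraph{Correctness.}
For $j\ge1$, a path from $(s,0)$ to $(y,j)$ in $\Gamma-F$ enters layer $j$ by one jump and then stays in $K\times\{j\}$, which is connected. Hence $(y,j)$ is alive if and only if $X(I,j)$ has an alive vertex for some interval $I$ of the split. At most $fk$ edges were deleted from $\Gamma$, so $X(I,j)$ has an alive vertex if and only if $X^*(I,j)$ has one. Induction on $j$ completes the proof. \qed

\section{Extending Our Approach to Distances}
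\label{sec:construction}

Set
\[
\mu=1+4\ep^{-1}\ln(2n),\qquad q=\lceil4f\mu\rceil,\qquad p=8fk .
\]
For each \emph{scale} $D=2^i$ with $0\le i\le\lceil\log_2 nW\rceil$, put $\Delta=\ep D$ and perform $\lceil(2f+2)\log_2n\rceil$ independent \emph{trials}. A trial has three steps.

\begin{enumerate}
\item \textbf{Forest.} Draw $T$ from Lemma~\ref{lem:ldd}. The \emph{owner} of an edge of $G$ is the tree of $T$ that contains its smaller endpoint, in some fixed order of $V$.

\item \textbf{Colours.} Choose $h(S)\in\mathbb Z_q$ for each tree $S$ of $T$ and $g(v)\in\mathbb Z_p$ for each vertex $v$, all uniformly and independently. An edge $uv$ of $G$ with owner $S$ gets the colour
\[
\chi(uv)=\big(h(S),\ g(u)+g(v)\big)\in\mathbb Z_q\times\mathbb Z_p .
\]
We store $\chi$ in $O(n)$ words, by recording at each vertex its value of $g$ and the value of $h$ on its tree. For a set $C$ of colours, let $G_C$ be $G$ without the edges whose colour is in $C$.

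\item \textbf{Layered graphs.} A \emph{profile} is a vector $\ell\in\{0,\dots,\lceil1/\ep\rceil\}^k$. For each set $C$ of at most $f$ colours and each profile $\ell$, let $\Gamma(C,\ell)$ be the layered graph over $T$ in which
\[
(x,j-1)\to(y,j)\text{ is a jump}\iff d_{G_C}(x,y)\le\ell_j\Delta .
\]
Store its data structure from Lemma~\ref{lem:layered} in an array indexed by $C$ and $\ell$. The graphs $G_C$ and $\Gamma(C,\ell)$ are not stored.
\end{enumerate}

There are $O(\log n\log nW)$ trials in all. Each has $O((\ep^{-1}\log n)^f)$ sets $C$ and $O(\ep^{-k})$ profiles, and each pair $(C,\ell)$ takes $O(n)$ words. This gives the size stated in Theorem~\ref{thm:general}.

\section{Query Algorithm}
\label{sec:query}

If $t=s$, then $\qu(t,F)$ returns $0$. Otherwise, it goes through every trial of every scale and computes the set $C=\chi(F)$ of colours of the faults. For each profile $\ell$ such that $(t,k)$ is alive in $\Gamma(C,\ell)-F$, it records the \emph{estimate}
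\[
\sum_{j=1}^k(\ell_j+1)\Delta .
\]
It returns the smallest estimate, or $\infty$ if there is none.

The algorithm makes $O(\ep^{-k}\log n\log nW)$ tests, each taking $O(\log^k n)$ time by Lemma~\ref{lem:layered}. This gives the query time stated in Theorem~\ref{thm:general}.

\section{Correctness}

\subsection{No estimate is too small}

\begin{lemma}\label{lem:lower}
Every estimate recorded by $\qu(t,F)$ is at least $|\stf|$.
\end{lemma}

\begin{proof}
Take a simple path from $(s,0)$ to $(t,k)$ in $\Gamma(C,\ell)-F$. Its $j$-th jump corresponds to a path in $G_C$ of weight at most $\ell_j\Delta$, and $G_C$ contains no fault because $C=\chi(F)$. Its part in layer $j\ge1$ is a path in $T-F$, of weight at most $\Delta$. Together these form a walk from $s$ to $t$ in $G-F$ whose weight is at most the estimate.
\end{proof}

\subsection{Some estimate is small enough}

\begin{lemma}\label{lem:upper}
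Fix $t$ and $F$, and let $D$ be a scale with $|\stf|\le D$. With probability at least $1/2$, a trial at scale $D$ gives an estimate of at most $|\stf|+2k\ep D$.
\end{lemma}

\begin{proof}
Let $R=\stf$. Call a tree of $T$ \emph{damaged} if it owns an edge of $F$. There are at most $f$ damaged trees. Deleting $F$ splits them into at most $2f$ components, which we call \emph{pieces}.

\emph{Cutting $R$ into legs.}
Let $x_0=s$. For $j=1,\dots,k$, let $y_j$ be the first vertex of $R[x_{j-1},t]$ that lies in a piece not yet used. Let $x_j$ be the last vertex of $R$ in that piece, and declare the piece used. If there is no such vertex $y_j$, put $y_j=x_j=t$. Since $k>2f$, we end with $x_k=t$. In all cases $y_j$ and $x_j$ are connected in $T-F$.

The \emph{legs} are the edge-disjoint subpaths $R_j=R[x_{j-1},y_j]$, which may have no edges. They depend on $T$ but not on $h$ or $g$. After $x_{j-1}$, the path $R$ does not return to a piece used before step $j$. So, by the choice of $y_j$, no inner vertex of $R_j$ lies in a damaged tree.

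\emph{The legs survive in $G_C$.}
Consider two bad events.
\begin{enumerate}[label=(\alph*)]
\item Some undamaged tree met by $R$ has the same value of $h$ as a damaged tree.

The number of trees met by $R$ is at most one more than the number of edges of $R$ that join different trees. By Lemma~\ref{lem:ldd}, its expectation is at most $1+4\ln(2n)D/\Delta=\mu$. So this event has probability at most $f\mu/q\le1/4$.

\item The first or last edge of some leg agrees with an edge of $F$ in the second coordinate of $\chi$.

Given $T$, this concerns at most $2kf$ pairs of edges. The two edges of a pair are distinct because $R$ avoids $F$. One of them therefore has an endpoint that the other lacks, so they agree with probability $1/p$. So this event has probability at most $2kf/p=1/4$.
\end{enumerate}
With probability at least $1/2$, neither event occurs. Assume this, and let $e$ be an edge of a leg. If the owner of $e$ is undamaged, then $\chi(e)\notin\chi(F)$ because (a) did not occur. If the owner is damaged, then $e$ has an endpoint in a damaged tree. It is then the first or last edge of its leg, and $\chi(e)\notin\chi(F)$ because (b) did not occur. Hence all legs lie in $G_C$ for $C=\chi(F)$.

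\emph{Rounding.}
Let $\ell_j=\lceil|R_j|/\Delta\rceil$. This defines a profile, since $|R_j|\le D$. For each $j$, the graph $\Gamma(C,\ell)-F$ has the jump $(x_{j-1},j-1)\to(y_j,j)$ and a path from $(y_j,j)$ to $(x_j,j)$. So $(t,k)$ is alive, and the estimate is at most $\sum_j(|R_j|+2\Delta)\le|R|+2k\ep D$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The size and query time were bounded in Sections~\ref{sec:construction} and~\ref{sec:query}. By Lemma~\ref{lem:lower}, no answer is too small. In particular, the answer is $\infty$ when $|\stf|=\infty$.

In any other query with $t\ne s$ we have $1\le|\stf|\le nW$, so some scale satisfies $|\stf|\le D<2|\stf|$. By Lemma~\ref{lem:upper}, the probability that no trial at this scale gives an estimate of at most $(1+4k\ep)|\stf|$ is at most $n^{-(2f+2)}$. There are at most $n(|E|+1)^f\le n^{2f+1}$ queries. So with probability at least $1-1/n$, the oracle is correct on all of them. Fix such an outcome.
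\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log_{1+\ep}nW$, so that $L\ge\ep^{-1}\ln nW$. If $\ep\ge n^{-1/6}$, apply Theorem~\ref{thm:general} with $f=2$. The approximation factor is $1+20\ep$, the query time is $O(\ep^{-5}\log^6n\log nW)=O(L^7)$, and the size is
\[
O(n\,\ep^{-7}\log^3n\log nW)=O(n\,\ep^{-3}L^4)=O(n\sqrt n\,L^4).
\]
If $\ep<n^{-1/6}$, then $n^2=O(n\sqrt n\,L^4)$ and $n^2=O(L^{12})$. In this range it suffices to store $G$ and run Dijkstra's algorithm on $G-F$ for each query.
\end{proof}

\section{Conclusion and Open Problems}

We reduced approximate distances under $f$ faults to reachability through $2f+1$ copies of a forest. This proves the theorem of Das and Gupta, and it gives near-linear space for every constant $f$.

We made no effort to reduce the powers of $1/\ep$ and $\log n$, or the factor $2^{fk}$ in Lemma~\ref{lem:layered}. How small can they be, and how fast can the oracle be built? Also, a jump may stand for a path with many edges, so our construction does not directly give a \emph{subgraph} with $\tl(n)$ edges and the same approximation factor. Whether such a subgraph exists for constant $f\ge2$ was asked in \cite{BGLP16}.

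\appendix
\section{Proof of Lemma~\ref{lem:ldd}}
\label{app:ldd}

Let $\beta=2\ln(2n)/\Delta$. While vertices remain, let $v$ be the first remaining vertex and draw a radius $\rho$ from the exponential distribution with rate $\beta$. Take the ball of radius $\rho$ around $v$ in the remaining graph, add its shortest path tree from $v$ to $T$, and delete its vertices.

Fix an edge $e=xy$ and consider a round at whose start both ends remain. Let $d$ denote distance in the remaining graph, and name the ends so that $d(v,x)\le d(v,y)\le d(v,x)+w(e)$. The ball takes an end of $e$ exactly when $\rho\ge d(v,x)$. Given this, by memorylessness, it misses $y$ with probability at most $1-\exp(-\beta w(e))\le\beta w(e)$. Exactly one round is the first to take an end of $e$, so $e$ joins different trees with probability at most $\beta w(e)$.

There are at most $n$ rounds, so all radii are at most $\Delta/2$ with probability at least $1-n\exp(-\beta\Delta/2)=1/2$. Condition on this event. Every path in $T$ then has weight at most $\Delta$, and the probability that $e$ joins different trees is at most $2\beta w(e)=4\ln(2n)\,w(e)/\Delta$. \qed

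\end{document}
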